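\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand\mod{\operatorname{mod}}
\newcommand\dist{\operatorname{dist}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium measures are uniformly perfect]
{Equilibrium measures of uniformly quasiregular mappings are uniformly perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Nicks proved that the ring domains which separate the Julia set of a uniformly quasiregular mapping of $S^n$ have bounded modulus. We extend their theorem to ring domains that may meet the Julia set. If $\mu$ is the equilibrium measure and $R$ has complementary components $E$ and $F$, then
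\[
\mod R\le \frac1\gamma\log\Big(1+\frac{\mu(R)}{\mu(E)\mu(F)}\Big)+C .
\]
The dependence of $\gamma$ on the dilatation is sharp. For every rational map of degree $d$, the best value of $\gamma$ is attained and equals $(\log d)/\chi$, where $\chi$ is the maximal Lyapunov exponent. We also prove a bound, optimal up to a constant factor, for all quasiregular mappings whose degree exceeds their inner dilatation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

A closed subset of the sphere $S^n=\R^n\cup\{\infty\}$, $n\ge2$, with at least two points is uniformly perfect if the ring domains separating it have bounded modulus. Julia sets of rational maps have this property, by work of Eremenko \cite{E}, Hinkkanen \cite{H}, and Ma\~n\'e and da Rocha \cite{MR}, and Sugawa \cite{Su} made the bound explicit. Fletcher and Nicks \cite{FN} proved the same property for non-injective uniformly quasiregular mappings of $S^n$, by a normal family argument. Their theorem was extended to quasiregular semigroups by Fletcher \cite{F}.

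Bergweiler \cite{B1} defined a Julia set for every quasiregular self-map of $S^n$ whose degree exceeds its inner dilatation. This set can have Hausdorff dimension zero \cite{B2}, and so it need not be uniformly perfect.

The Julia set of a uniformly quasiregular mapping supports a natural probability measure, the equilibrium measure of Okuyama and Pankka \cite{OP}. For a rational map this is the measure of maximal entropy \cite{FLM,L}. Uniform perfectness says that a thick ring with some of this mass on each side must itself carry mass, but it does not say how much. A lower bound follows when the measure is doubling \cite[Lemma 2]{RL}. However, Rivera-Letelier \cite{RL} showed that among rational maps only the semi-hyperbolic ones have a doubling equilibrium measure. For polynomials one can use estimates for harmonic measure instead. We know of no earlier bound that covers all rational maps.

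\subsection{Statement of results}

We write $B(x,r)$ for a ball in the spherical metric. Any two disjoint compact sets $E,F\subset S^n$ have a modulus $\mod(E,F)$, defined in Section~2. It equals $\mod R$ when $E$ and $F$ are the complementary components of a ring domain $R$. Such a ring separates a set $X$ if $R$ misses $X$ while $E$ and $F$ both meet $X$.

\begin{definition}
A probability measure $\mu$ on $S^n$ is uniformly perfect with exponent $\gamma>0$ if there is a constant $C$ such that
\begin{equation}\label{up}
\mu(B(x,r))\le C(r/s)^\gamma\,\mu(B(x,s))\qquad\text{for } x\in S^n,\ 0<r<s\le\pi .
\end{equation}
\end{definition}

This property is also known as reverse doubling. Our main result is the following.

\begin{theorem}\label{main}
Let $f:S^n\to S^n$ be uniformly $K$-quasiregular of degree $d\ge2$, with equilibrium measure $\mu$. Then there are $A,\beta>0$ such that
\begin{equation}\label{frost}
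\mu(B(x,r))\le Ar^\beta\qquad\text{for } x\in S^n,\ r>0 .
\end{equation}
Given any such $A$ and $\beta$, put $\gamma=\beta K^{1/(1-n)}$. There is a constant $C=C(n,K,d,A,\beta)$ such that
\begin{equation}\label{ring}
\mod(E,F)\le\frac1\gamma\log\Big(1+\frac{\mu(R)}{\mu(E)\mu(F)}\Big)+C,\qquad R=S^n\setminus(E\cup F),
\end{equation}
for all disjoint compact sets $E,F$ of positive $\mu$-measure. Moreover, $\mu$ is uniformly perfect with exponent $\gamma$.
\end{theorem}

If a ring domain $R$ separates $J(f)$, then $\mu(R)=0$ and both complementary components have positive measure. In this case \eqref{ring} reads $\mod R\le C$, which is the theorem of Fletcher and Nicks. In general, \eqref{ring} shows that the mass of a thick ring exceeds that of its lighter side by a factor exponential in the modulus.

For rational maps we can identify the best exponent. Let $\|Df^k\|$ be the maximum norm of the derivative of the $k$th iterate in the spherical metric, and let
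\[
\chi(f)=\lim_{k\to\infty}\frac1k\log\|Df^k\|
\]
be the maximal Lyapunov exponent; see \cite{BE} for this quantity.

\begin{theorem}\label{rational}
Let $f$ be any rational map of degree $d\ge2$. Then \eqref{up} and \eqref{ring} hold with
\[
\gamma=\frac{\log d}{\chi(f)}
\]
and with constants depending on $f$. Neither holds for any larger $\gamma$.
\end{theorem}

We next drop uniform quasiregularity and assume only that
\begin{equation}\label{degree}
K_I(f^p)<d^p\qquad\text{for some }p\ge1,
\end{equation}
where $K_I$ denotes the inner dilatation and $d$ the degree of $f$. This covers both Bergweiler's class and the mappings of Theorem~\ref{main}. The equilibrium measure $\mu$ still exists and has support $J(f)$; see Lemma~\ref{measure}.

\begin{theorem}\label{general}
Let $f:S^n\to S^n$ be quasiregular and satisfy \eqref{degree}. There is a constant $C=C(f)$ with the following property. If $E,F$ are disjoint compact sets with $0<\mu(E)\le\mu(F)$, and if
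\[
j=\big\lfloor-\log_d(1-\mu(F))\big\rfloor,\qquad l=\big\lfloor-\log_d\mu(E)\big\rfloor,
\]
then
\begin{equation}\label{sum}
\mod(E,F)\le C\sum_{k=j}^{l}K_I(f^k)^{1/(n-1)} .
\end{equation}
\end{theorem}

For a ring domain $R$ separating $J(f)$ we have $j=l$. Hence $\mod R\le C\mu(E)^{-\theta}$ with $\theta=(\log_d K_I(f))/(n-1)$. Our last theorem shows that Theorems \ref{main} and \ref{general} are sharp.

\begin{theorem}\label{sharp}
Let $n\ge2$.
\begin{enumerate}
\item There is a constant $K_*(n)$, with $K_*(2)=1$, such that for each $K>K_*(n)$ the factor $K^{1/(1-n)}$ in Theorem~\ref{main} cannot be replaced by a larger number, either in \eqref{up} or in \eqref{ring}.
\item Let $d\ge2$, and let $1\le s_1\le s_2\le\cdots$ satisfy $s_{i+k}\le s_is_k$ and $s_1^{n-1}<d$. Then there are $c>0$ and a quasiregular mapping $f$ of degree $d$ satisfying \eqref{degree} such that
\[
s_k\le K_I(f^k)^{1/(n-1)}\le s_k/c\qquad\text{for all }k\ge1,
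\]
and such that every pair $1\le j\le l$ arises in Theorem~\ref{general} from a ring domain of modulus at least $c\sum_{k=j}^ls_k$.
\end{enumerate}
\end{theorem}

The proofs of Theorems \ref{main} and \ref{general} do not use normal families. We push a test function forward by an iterate of $f$, combining the branches in the $\ell^n$ norm, and we let the measure of its support determine which iterate to use.

\begin{remarks}\mbox{}
\begin{enumerate}
\item Taking $s=\pi$ in \eqref{up} gives \eqref{frost} with $\beta=\gamma$. So if $\beta_*$ is the supremum of the exponents in \eqref{frost}, then the supremum of the exponents in \eqref{up} lies between $K^{1/(1-n)}\beta_*$ and $\beta_*$. For $K>1$ we do not give a formula for it for an individual mapping.
\item The case $j=l$ of Theorem~\ref{sharp}(ii) shows that $J(f)$ can fail to be uniformly perfect however slowly $K_I(f^k)$ tends to infinity.
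\item Fletcher and Nicks \cite{FN} asked for conditions under which the boundary of the escaping set of a quasiregular mapping is uniformly perfect. Theorem~\ref{escape} gives one.
\end{enumerate}
\end{remarks}

Section~2 sets up the tools. Theorems \ref{main} and \ref{general} are proved in Section~3, Theorem~\ref{rational} in Section~4 and Theorem~\ref{sharp} in Section~5. Section~6 returns to uniformly perfect sets. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}

\subsection{Modulus and capacity}

We regard $S^n$ as the unit sphere of $\R^{n+1}$ with its geodesic distance. Integrals and norms with no measure indicated refer to its volume. We write $\sigma$ for the normalized volume, $\bar v=\int v\,d\sigma$ for the mean of $v$, and $\omega$ for the area of the unit $(n-1)$-sphere. Put $n'=n/(n-1)$.

Let $W$ be the space of continuous real functions in $W^{1,n}(S^n)$. For $\varphi\in W$ set
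\[
L(\varphi)=\Big(\frac1\omega\int|\nabla\varphi|^n\Big)^{1/(1-n)} .
\]
We call $\varphi\in W$ admissible for $(E,F)$ if $0\le\varphi\le1$, $\varphi=1$ on $E$ and $\varphi=0$ on $F$. Then $\mod(E,F)$ is the supremum of $L(\varphi)$ over admissible $\varphi$. For ring domains this agrees with the definition by path families; see \cite{R,V}. For $0<r<s<\pi$,
\begin{equation}\label{annulus}
\mod\big(\overline{B(x,r)},S^n\setminus B(x,s)\big)=\log\frac{\tan(s/2)}{\tan(r/2)}\ge\log\frac sr .
\end{equation}
If several disjoint ring domains each separate $E$ from $F$, then the sum of their moduli is at most $\mod(E,F)$.

A compact set $Z$ has capacity zero exactly when there are functions in $W$ that equal $1$ on $Z$ and have arbitrarily small $W^{1,n}$ norm \cite[Chapter 2]{HKM}. Points have capacity zero.

\subsection{Quasiregular mappings}

We refer to \cite{R} for the basic theory. A non-constant quasiregular mapping $g:S^n\to S^n$ is open and discrete, and its Jacobian $J_g$ is positive almost everywhere. The outer and inner dilatations $K_O(g)$ and $K_I(g)$ are the essential suprema of
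\[
\frac{|Dg(x)|^n}{J_g(x)}\qquad\text{and}\qquad K_I(x,g)=\frac{J_g(x)}{\min_{|e|=1}|Dg(x)e|^n}.
\]
The larger of the two is $K(g)$, and $f$ is uniformly $K$-quasiregular if $K(f^k)\le K$ for all $k$. The image of the branch set of $g$ is a compact set of measure zero, and $J_g\in L^q$ for some $q>1$ \cite{ME}.

With $i(x,g)$ denoting the local index, the push-forward of a function $u$ is
\[
g_*u(y)=\sum_{g(x)=y}i(x,g)u(x).
\]
It respects composition, and $\int g_*u\,d\sigma=\int uJ_g\,d\sigma$. If $u$ is continuous then so is $g_*u$, and if $u$ is smooth then $g_*u\in W$. These last facts go back to Martio \cite{Mar}; see \cite[Chapter 14]{HKM} for the local statements, which pass to $S^n$ by a partition of unity. The next lemma is a variant of the computation behind Martio's capacity inequality. What matters is that the degree of $g$ does not appear in it.

\begin{lemma}\label{push}
Let $\varphi\in W$ be non-negative and let $v=(g_*(\varphi^n))^{1/n}$. Then $v\in W$ and
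\[
\int|\nabla v|^n\le\int K_I(x,g)|\nabla\varphi(x)|^n\,dx .
\]
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is smooth and positive. Then $g_*(\varphi^n)$ is a positive element of $W$, so $v\in W$. Off the image of the branch set, $g$ locally has quasiconformal inverse branches $h_i$, and $v^n=\sum_i(\varphi\circ h_i)^n$. By H\"older's inequality, almost everywhere
\[
|\nabla v|^n\le\sum_i|\nabla(\varphi\circ h_i)|^n\le\sum_i\big(K_I(\cdot,g)|\nabla\varphi|^n\big)\circ h_i\cdot J_{h_i}.
\]
Integration and a change of variables give the result. In general, approximate $\varphi$ uniformly and in $W^{1,n}$ by smooth positive functions. The corresponding functions $v$ converge uniformly, and the $n$-energy is lower semicontinuous.
\end{proof}

\subsection{Iteration and the equilibrium measure}

From now on $f$ satisfies \eqref{degree}, and we write $K_k=K_I(f^k)$. The chain rule gives
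\begin{equation}\label{chain}
K_{i+k}\le K_iK_k\qquad\text{and}\qquad K_k\le K_O(f)K_{k+1}.
\end{equation}
Following \cite{B1}, the Julia set $J(f)$ consists of the points $x$ such that $S^n\setminus\bigcup_{k\ge1}f^k(U)$ has capacity zero for every open neighbourhood $U$ of $x$. For uniformly quasiregular mappings this is the usual Julia set \cite[Theorem 1.2]{B1}.

Let $\sigma_k$ be the probability measure with density $d^{-k}J_{f^k}$ with respect to $\sigma$. For uniformly quasiregular $f$, these measures converge to the equilibrium measure \cite{OP}. We need a Poincar\'e inequality for the limit, so we include a construction. The idea of obtaining the equilibrium measure from a contraction property of the push-forward is taken from Dinh and Sibony \cite{DS}.

\begin{lemma}\label{measure}
The measures $\sigma_k$ converge weakly to a probability measure $\mu$ with the following properties.
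\begin{enumerate}
\item $\int f^k_*u\,d\mu=d^k\int u\,d\mu$ whenever $u$ is continuous or is the characteristic function of an open or compact set. In particular, $\mu(f^k(U))\le d^k\mu(U)$ for open $U$.
\item $\|v-\bar v\|_{L^n(\mu)}\le C\|\nabla v\|_n$ for all $v\in W$.
\item $\mu$ has no atoms, and its support is $J(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $J_f\in L^q$ with $q>1$, the H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{poinc}
\|v-\bar v\|_{L^n(\sigma)}+\|v-\bar v\|_{L^n(\sigma_1)}\le C\|\nabla v\|_n\qquad\text{for }v\in W.
\end{equation}
Let $\varphi\in W$ be non-negative and put $v_k=(d^{-k}f^k_*(\varphi^n))^{1/n}$. By Lemma~\ref{push},
\[
\|\nabla v_k\|_n\le\varepsilon_k\|\nabla\varphi\|_n,\qquad \varepsilon_k=(K_k/d^k)^{1/n},
\]
and $\sum\varepsilon_k<\infty$ by \eqref{degree} and \eqref{chain}. Now $\|\varphi\|_{L^n(\sigma_k)}=\|v_k\|_{L^n(\sigma)}$ and $\|\varphi\|_{L^n(\sigma_{k+1})}=\|v_k\|_{L^n(\sigma_1)}$. Comparing both numbers with $\bar v_k$ by \eqref{poinc}, we obtain
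\begin{equation}\label{cauchy}
\big|\,\|\varphi\|_{L^n(\sigma_{k+1})}-\|\varphi\|_{L^n(\sigma_k)}\big|\le C\varepsilon_k\|\nabla\varphi\|_n .
\end{equation}
So $\int u\,d\sigma_k$ converges for every smooth positive $u$, and $\sigma_k$ has a weak limit $\mu$.

For continuous $u$, part (i) follows from $\int f_*u\,d\sigma_k=d\int u\,d\sigma_{k+1}$. It extends to the stated characteristic functions by monotone convergence. Summing \eqref{cauchy} gives
\begin{equation}\label{embed}
\|\varphi\|_{L^n(\mu)}\le\|\varphi\|_{L^n(\sigma)}+C\|\nabla\varphi\|_n .
\end{equation}
With $\varphi=|v-\bar v|$ this proves (ii).

By \eqref{embed}, compact sets of capacity zero are $\mu$-null. Hence $\mu$ has no atoms, and its support $X$ has positive capacity. By (i), the images of the open set $S^n\setminus X$ are open and $\mu$-null, so they miss $X$. Thus $J(f)\subset X$. Conversely, let $U$ be an open set meeting $X$. Choose $\varphi$ as above with support in $U$ and $a=\|\varphi\|_{L^n(\mu)}>0$. Then $\|\nabla v_k\|_n\to0$ and $\|v_k\|_{L^n(\sigma)}\to a$, so $1-v_k/a\to0$ in $W^{1,n}$. For $k\ge1$ these functions equal $1$ on $S^n\setminus\bigcup_{i\ge1}f^i(U)$, which therefore has capacity zero. Thus $X\subset J(f)$.
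\end{proof}

As $\mu$ has no atoms, we may fix $r_0\in(0,1)$ with $\mu(B(x,r_0))\le1/2$ for all $x$. We also put
\[
b_k=\tfrac12d^{-k},
\]
and abbreviate $\mu(\{x:\varphi(x)>t\})$ to $\mu(\varphi>t)$.

\begin{lemma}\label{key}
Let $k\ge0$, and let $\varphi\in W$ be non-negative with $\mu(f^k(\{\varphi>0\}))\le1/2$. This holds in particular if $\mu(\varphi>0)\le b_k$. Then
\[
d^k\int\varphi^n\,d\mu\le C\int K_I(x,f^k)|\nabla\varphi(x)|^n\,dx,
\]
where $C$ depends only on $f$.
\end{lemma}

\begin{proof}
The function $v=(f^k_*(\varphi^n))^{1/n}$ vanishes on a set of $\mu$-measure at least $1/2$. Lemma~\ref{measure}(ii) therefore gives first $|\bar v|\le C\|\nabla v\|_n$, and then $\int v^n\,d\mu\le C\int|\nabla v|^n$. Now apply Lemma~\ref{measure}(i) on the left and Lemma~\ref{push} on the right.
\end{proof}

\subsection{A trace inequality}

The exact exponent in Theorem~\ref{main} comes from the next lemma, which involves no dynamics. It is a form of the Moser--Trudinger trace inequality of Cianchi \cite{Ci}. We prove the version we need by the potential method of Adams \cite{Ad}.

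\begin{lemma}\label{trace}
Let $\mu$ be a probability measure on $S^n$ satisfying \eqref{frost}. If $v\in W$ and $\mu(v\le0)\ge1/2$, then
\[
\mu(v\ge1)\le Ce^{-\beta L(v)},\qquad C=C(n,A,\beta).
\]
\end{lemma}

\begin{proof}
Let $V(r)=\sigma(B(x,r))$ and $\kappa(r)=(1-V(r))/\sin^{n-1}r$. Then $\kappa(r)\le Cr^{1-n}$ on $(0,\pi)$, and for $0<\rho\le1$,
\begin{equation}\label{kernel}
\int_{\dist(x,y)>\rho}\kappa(\dist(x,y))^{n'}dy=\omega\int_\rho^\pi\frac{(1-V(r))^{n'}}{\sin r}\,dr\le\omega\log\frac1\rho+C .
\end{equation}
If $u$ is smooth and $m(r)$ is its mean over $\partial B(x,r)$, then $\bar u-u(x)=\int_0^\pi m'(r)(1-V(r))\,dr$. Hence
\begin{equation}\label{rep}
|u(x)-\bar u|\le\frac1\omega\int\kappa(\dist(x,y))|\nabla u(y)|\,dy .
\end{equation}

We may assume that $\mu(v\ge1)=\rho^\beta$ with $0<\rho\le1$. Let $\nu_1$ and $\nu_0$ be the normalized restrictions of $\mu$ to $\{v\ge1\}$ and $\{v\le0\}$, and set $P_i(y)=\int\kappa(\dist(x,y))\,d\nu_i(x)$. Integrating \eqref{rep} and approximating $v$ by smooth functions, we get
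\[
1\le\int v\,d\nu_1-\int v\,d\nu_0\le\omega^{-1}\|\nabla v\|_n\|P_1+P_0\|_{n'} .
\]
This says that $\omega L(v)\le\int(P_1+P_0)^{n'}$. It therefore suffices to show that
\begin{equation}\label{goal}
\int(P_1+P_0)^{n'}\le\omega\log\frac1\rho+C .
\end{equation}

Write $P_1=P+Q$, where $P$ is the contribution from $\dist(x,y)>\rho$. By Minkowski's inequality and the bounds on $\kappa$,
\begin{equation}\label{far}
\int P^{n'}\le\omega\log\frac1\rho+C,\qquad P\le C\rho^{1-n},\qquad\int Q\le C\rho,
\end{equation}
and $\int P^t\le C(n,t)$ for $0<t<n'$.

For a probability measure $\nu$ with $\nu(B(y,r))\le M$ for all $y$, Fubini's theorem gives
\[
\big\|r^{1-n}\nu(B(\cdot,r))\big\|_q\le Cr^{1-n+n/q}M^{1-1/q}\qquad\text{for }q\ge1.
\]
Apply this to $\nu_1$ with $M=A(r/\rho)^\beta$ and $q=n'$, and sum over $r=2^{1-i}\rho$, $i\ge0$. This yields $\|Q\|_{n'}\le C$. Next fix $q>n'$ so close to $n'$ that $1-n+n/q+\beta(1-1/q)>0$. Apply the same estimate to $\nu_0$ with $M=2Ar^\beta$, and sum over $r=2^{2-i}$. This yields $\|P_0\|_q\le C$.

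Finally,
\[
(P+Q+P_0)^{n'}\le P^{n'}+CP^{1/(n-1)}Q+CP^{1/(n-1)}P_0+C(Q+P_0)^{n'} .
\]
The second term has bounded integral by \eqref{far}, and the fourth by the previous paragraph. The third has bounded integral by H\"older's inequality, because the exponent $q'$ conjugate to $q$ satisfies $q'/(n-1)<n'$. This proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

Both proofs begin by cutting a test function at its median. Given $\varphi$ admissible for $(E,F)$, let $t\in[0,1]$ be the least number with $\mu(\varphi>t)\le1/2$. Then also $\mu(\varphi<t)\le1/2$. Define
\[
\varphi_1=\frac{(\varphi-t)^+}{1-t}\quad\text{if }t<1,\qquad\varphi_0=\frac{(t-\varphi)^+}{t}\quad\text{if }t>0.
\]
These functions take values in $[0,1]$, with $\varphi_1=1$ on $E$ and $\varphi_0=1$ on $F$, and
\begin{equation}\label{median}
\mu(\varphi_1>0)\le\min\{\tfrac12,1-\mu(F)\},\qquad\mu(\varphi_0>0)\le\min\{\tfrac12,1-\mu(E)\}.
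\end{equation}
We prove Theorem~\ref{general} first, since it supplies \eqref{frost}.

\begin{proof}[Proof of Theorem \ref{general}]
Let $\varphi$ be admissible. Put $\psi=\varphi_1$ if $t\le1/2$, and $\psi=\varphi_0$ otherwise. In the second case $1-\mu(F)\ge\mu(\varphi>0)>1/2$. So in both cases
\[
|\nabla\psi|\le2|\nabla\varphi|,\qquad\mu(\psi=1)\ge\mu(E)>d^{-l-1},\qquad\mu(\psi>0)\le\min\{\tfrac12,d^{-j}\}.
\]

We now use Maz'ya's truncation method. Let $t_k$ be the least number in $[0,1]$ with $\mu(\psi>t_k)\le b_k$. The sequence $(t_k)$ is non-decreasing, $t_{l+1}=1$, and $t_{j'}=0$ for $j'=\max\{j-1,0\}$. Let $e_k$ be the integral of $|\nabla\psi|^n$ over $\{t_k<\psi<t_{k+1}\}$. If $t_k<t_{k+1}$, then $\mu(\psi\ge t_{k+1})\ge b_{k+1}$ by the minimality of $t_{k+1}$. Lemma~\ref{key}, applied to $\min\{(\psi-t_k)^+,t_{k+1}-t_k\}$, then gives
\[
d^kb_{k+1}(t_{k+1}-t_k)^n\le CK_ke_k .
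\]
Since $d^kb_{k+1}=1/(2d)$, H\"older's inequality shows that
\[
1=\sum_{k=j'}^l(t_{k+1}-t_k)\le C\sum_{k=j'}^l(K_ke_k)^{1/n}\le C\Big(\sum_{k=j'}^lK_k^{1/(n-1)}\Big)^{1/n'}\|\nabla\varphi\|_n .
\]
By \eqref{chain}, the term with $k=j-1$, if present, is at most a constant times the term with $k=j$. Hence $L(\varphi)\le C\sum_{k=j}^lK_k^{1/(n-1)}$, and \eqref{sum} follows.
\end{proof}

For the rest of this section, $f$ is uniformly $K$-quasiregular. For $r<r_0$, let $E=\overline{B(x,r)}$ and $F=S^n\setminus B(x,r_0)$. If $\mu(E)>0$, then \eqref{annulus} and Theorem~\ref{general} give
\[
\log(r_0/r)\le CK^{1/(n-1)}\big(1-\log_d\mu(E)\big).
\]
This proves \eqref{frost} for some $A$ and $\beta$. Now fix any $A$ and $\beta$ for which \eqref{frost} holds, and put $\gamma=\beta K^{1/(1-n)}$. The dynamics turns Lemma~\ref{trace} into an inequality that holds at every scale.

\begin{lemma}\label{scale}
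If $\psi\in W$ is non-negative and $0<\mu(\psi>0)\le1/2$, then
\[
\mu(\psi\ge1)\le C_1e^{-\gamma L(\psi)}\mu(\psi>0),
\]
where $C_1>1$ depends only on $n$, $K$, $d$, $A$ and $\beta$.
\end{lemma}

\begin{proof}
Taking $C_1\ge e^\gamma$, we may assume that $L(\psi)\ge1$. Choose $k\ge0$ with
\[
b_{k+1}<\mu(\psi>0)\le b_k,
\]
and let $v=(f^k_*(\psi^n))^{1/n}$. Then $\mu(v=0)\ge1/2$ by Lemma~\ref{measure}(i), and $\beta L(v)\ge\gamma L(\psi)$ by Lemma~\ref{push}.

Let $N$ be the push-forward under $f^k$ of the characteristic function of $\{\psi\ge1\}$. This function is integer-valued, and $N\le v^n$. For each integer $i\ge1$, we apply Lemma~\ref{trace} to $i^{-1/n}v$, noting that $L(i^{-1/n}v)=i^{1/(n-1)}L(v)$. We obtain
\[
d^k\mu(\psi\ge1)=\int N\,d\mu\le\sum_{i=1}^\infty\mu(v^n\ge i)\le C\sum_{i=1}^\infty\exp\big(-\gamma i^{1/(n-1)}L(\psi)\big)\le Ce^{-\gamma L(\psi)},
\]
where the last step uses $L(\psi)\ge1$. Since $d^{-k}<2d\,\mu(\psi>0)$, the lemma follows.
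\end{proof}

We can now prove \eqref{ring}. Let $\varphi$ be admissible for $(E,F)$, and define the positive numbers
\[
L_1=\frac1\gamma\log\frac{C_1(1-\mu(F))}{\mu(E)},\qquad L_0=\frac1\gamma\log\frac{C_1(1-\mu(E))}{\mu(F)} .
\]
By \eqref{median} and Lemma~\ref{scale}, $L(\varphi_i)\le L_i$ whenever $\varphi_i$ is defined. Let $I_1$ and $I_0$ be the integrals of $|\nabla\varphi|^n/\omega$ over $\{\varphi>t\}$ and $\{\varphi<t\}$. Then
\[
1-t\le I_1^{1/n}L_1^{1/n'},\qquad t\le I_0^{1/n}L_0^{1/n'},
\]
each inequality being trivial if the corresponding $\varphi_i$ is undefined. Adding them and using H\"older's inequality gives $1\le(I_0+I_1)^{1/n}(L_0+L_1)^{1/n'}$. Thus $L(\varphi)\le L_0+L_1$. Since
\[
(1-\mu(E))(1-\mu(F))=\mu(E)\mu(F)+\mu(R),
\]
this proves \eqref{ring}. The next lemma completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{balls}
If \eqref{ring} holds for some $\gamma>0$, then \eqref{up} holds for the same $\gamma$.
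\end{lemma}

\begin{proof}
We may write \eqref{ring} as
\[
\mu(E)\mu(F)\le Ce^{-\gamma\mod(E,F)}(1-\mu(E))(1-\mu(F)).
\]
For $s\le r_0$, take $E=\overline{B(x,r)}$ and $F=S^n\setminus B(x,s)$. Then $\mu(F)\ge1/2$, and \eqref{up} follows from \eqref{annulus}. The range $r_0<s\le\pi$ follows after increasing the constant.
\end{proof}

\section{Proof of Theorem \ref{rational}}

Let $f$ be rational, so that $n=2$ and $K=1$, and write $\chi=\chi(f)$. We have $\chi>0$ because $d^k=\int|Df^k|^2\,d\sigma$. Submultiplicativity gives $\|Df^k\|\ge e^{k\chi}$. If $\lambda$ is the multiplier of a fixed point of $f^k$, then $|\lambda|^m\le\|Df^{km}\|$ for all $m$, and so
\begin{equation}\label{mult}
|\lambda|\le e^{k\chi}.
\end{equation}

It is well known that the growth of $\|Df^k\|$ controls the regularity of $\mu$; see \cite{DS}. To reach the exponent $(\log d)/\chi$ itself, we need the following bound. Its proof uses Schwick's method \cite{Sc} of finding periodic points by rescaling.

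\begin{lemma}\label{growth}
There is a constant $C_2$ such that $\|Df^k\|\le C_2e^{k\chi}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Put $u_k(x)=\log|Df^k(x)|-k\chi$ and $M_k=\max u_k\ge0$, so that $u_{j+k}=u_j+u_k\circ f^j$. Let $\Sigma$ be the finite set of critical values of $f^3$, and let $N$ be its cardinality.

\emph{Step 1. There are $\eta,H>0$ such that $u_j(x)\le H$ whenever $\dist(f^i(x),\Sigma)<\eta$ for $0\le i<j$.}

Let $y\in\Sigma$ be periodic, with period $p$ and multiplier $\lambda$. If $|\lambda|<e^{p\chi}$, then $u_p\le0$ near $y$. Otherwise $|\lambda|=e^{p\chi}>1$ by \eqref{mult}, and $f^p$ is conformally linearizable at $y$. In both cases, for small $\eta$, we have $u_{pm}(x)\le C$ whenever $x,f^p(x),\dots,f^{pm}(x)$ all lie in $B(y,\eta)$, with $C$ independent of $m$.

Take $\eta$ so small that, in addition, $f(B(y,\eta))$ meets $B(y',\eta)$ for $y,y'\in\Sigma$ only if $y'=f(y)$. An orbit segment within distance $\eta$ of $\Sigma$ then follows an orbit segment in $\Sigma$. Apart from at most $2N$ steps, the latter consists of complete turns around one cycle. So we may take $H=C+2NM_1$.

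\emph{Step 2. There is $H'$ such that $u_k(x)\le H'$ whenever $\dist(x,\Sigma)\ge\eta$ and $u_k(x)\ge M_k-H$.}

Otherwise there are pairs $(x_i,k_i)$ satisfying these conditions with $u_{k_i}(x_i)\to\infty$. Then $M_{k_i}\to\infty$ and $\rho_i=\|Df^{k_i}\|^{-1}\to0$. We may assume that $x_i\to x_*\notin\Sigma$ and, after a rotation, that $x_*\ne\infty$. The functions
\[
g_i(z)=f^{k_i}(x_i+\rho_iz)
\]
have uniformly bounded spherical derivatives on $\C$, and these derivatives are bounded away from zero at $z=0$. So a subsequence converges locally uniformly to a non-constant meromorphic function $g$ on $\C$.

By a theorem of Nevanlinna \cite[Chapter 2]{Ha}, at most four values have no simple preimage under $g$. The point $x_*$ has $d^3\ge8$ preimages under $f^3$, all of them simple. Hence there is $z_*$ with $f^3(g(z_*))=x_*$ and $(f^3\circ g)'(z_*)\ne0$. By Hurwitz's theorem, for large $i$ the equation $f^3(g_i(z))=x_i+\rho_iz$ has a solution $z_i$, with $z_i\to z_*$. Then $x_i+\rho_iz_i$ is a fixed point of $f^{k_i+3}$ with multiplier $\rho_i^{-1}(f^3\circ g_i)'(z_i)$. By \eqref{mult},
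\[
e^{M_{k_i}}\,|(f^3\circ g_i)'(z_i)|\le e^{3\chi},
\]
which contradicts $M_{k_i}\to\infty$.

\emph{Step 3.} It suffices to bound $M_k$ for those $k$ with $M_k=\max_{i\le k}M_i$. For such $k$, choose $x$ with $u_k(x)=M_k$. Let $j$ be the first index in $\{0,\dots,k-1\}$ with $\dist(f^j(x),\Sigma)\ge\eta$. If there is none, then $M_k\le H$ by Step~1. Otherwise Step~1 gives
\[
u_{k-j}(f^j(x))=M_k-u_j(x)\ge M_k-H\ge M_{k-j}-H,
\]
and Step~2 gives $M_k\le H+H'$.
\end{proof}

Put $\beta=(\log d)/\chi$. For small $r$, let $k$ be the largest integer with $2rC_2e^{k\chi}\le r_0$. Then $f^k(B(x,2r))\subset B(f^k(x),r_0)$. Choose $\varphi\ge0$ equal to $1$ on $B(x,r)$ and to $0$ off $B(x,2r)$, with $|\nabla\varphi|\le1/r$. Lemma~\ref{key} gives
\[
\mu(B(x,r))\le Cd^{-k}=Ce^{-k\chi\beta}\le Cr^\beta .
\]
Thus \eqref{frost} holds, and Theorem~\ref{main} with $K=1$ gives \eqref{up} and \eqref{ring} with $\gamma=(\log d)/\chi$.

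Conversely, suppose that \eqref{up} or \eqref{ring} holds for some $\gamma$. By Lemma~\ref{balls} we have \eqref{up} in either case, and so $\mu(B(x,r))\le Ar^\gamma$ for some $A$. For large $k$, define $r$ by $Ar^\gamma=b_k$. Then on any disc $B(x,r)$ the map $f^k$ omits a set of $\mu$-measure at least $1/2$. This set contains three points at mutual distance at least $\delta$, where $A\delta^\gamma=1/5$. The theorems of Montel and Marty now give $|Df^k(x)|\le C/r\le Cd^{k/\gamma}$, uniformly in $x$ and $k$. Hence $\gamma\le(\log d)/\chi$, and the theorem is proved.

\section{Proof of Theorem \ref{sharp}}

We combine the conformal trap construction of Iwaniec and Martin \cite{IM,Ma} with radial stretchings on nested annuli. Related Cantor Julia sets, whose geometry varies from one generation to the next, appear in the work of Bergweiler \cite{B2} and of Nicks and Rose \cite{NR}. In this section balls are Euclidean. The measures will have bounded support, so this affects only the constants in \eqref{up} and \eqref{frost}.

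\subsection{The construction}

Start with a winding map of degree $d$, which is smooth off its branch set. After composing with M\"obius transformations, we may assume that $0$ and $\infty$ are not branch values and that $\infty$ is fixed. Any sense-preserving germ of a diffeomorphism at a fixed point extends to a diffeomorphism supported in a prescribed neighbourhood of that point. So, by precomposing with a diffeomorphism, we can make the map a translation near each preimage of $0$ and the identity near $\infty$. Conjugating by a large dilation, we obtain a quasiregular mapping $G$ of degree $d$ and a number $T>1$ such that:
\begin{itemize}
\item $G^{-1}(\overline{B(0,1)})$ is the union of $d$ disjoint balls $\overline{B(a_i,1)}\subset B(0,T)$, and $G(x)=x-a_i$ near the $i$th ball;
\item $G(x)=x$ for $|x|\ge T$.
\end{itemize}
For $n=2$ we may start with a rational map instead. The germs are then conformal, and interpolation across annuli of large modulus makes $K(G)$ as close to $1$ as we wish.

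Let $\Lambda>\max\{T,d\}$, $g=\Lambda G$ and $\tau_i(x)=a_i+x/\Lambda$. For a word $w=w_1\cdots w_k$ in the letters $1,\dots,d$, of length $|w|=k\ge0$, put $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_k}$ and
\[
D_w=\tau_w\big(\overline{B(0,\Lambda)}\big),\quad A_w=\tau_w(\{T<|x|<\Lambda\}),\quad N_w=\tau_w\Big(B(0,T)\setminus\bigcup_i\overline{B(a_i,1)}\Big).
\]
Then $g$ maps $D_{iw}$, $A_{iw}$ and $N_{iw}$ onto $D_w$, $A_w$ and $N_w$ by a similarity. It maps $N_\emptyset$ into the trap $U=\{|x|>T\}\cup\{\infty\}$. The trap contains $A_\emptyset$, and $g(x)=\Lambda x$ there.

Let $s_k\ge1$, $k\ge1$, be a sequence with $s_{k+1}/s_k$ bounded above and away from zero. Set $s_k=1$ for $k\le0$. Define
\[
\theta_k(x)=x\Big(\frac{\max\{|x|,T\}}{\Lambda}\Big)^{s_k-1}\qquad\text{for }|x|\le\Lambda .
\]
Let $h_k$ equal $\tau_w\circ\theta_k\circ\tau_w^{-1}$ on each $D_w$ with $|w|=k$, and the identity elsewhere. On such a ball $h_1\circ\dots\circ h_{k-1}$ is a similarity of ratio at most $1$, while every $h_i$ with $i\ge k$ maps the ball onto itself. Hence $h_1\circ\dots\circ h_k$ converges uniformly to a homeomorphism $h$ of $S^n$. It is the identity on $U$ and a similarity on each $N_w$. The sets $h(D_w)$ with $|w|=k$ are disjoint balls of a common radius $r_k$, and
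\begin{equation}\label{radii}
r_1=1,\qquad \frac{r_k}{r_{k+1}}=T\Big(\frac\Lambda T\Big)^{s_k},\qquad\mod h(A_w)=s_k\log\frac\Lambda T .
\end{equation}
Put $X=\bigcap_k\bigcup_{|w|=k}h(D_w)$ and $f=h\circ g\circ h^{-1}$.

Off $X$, the mapping $f$ is locally quasiregular. On $U$ and on each $h(N_w)$, the dilatation of $f^k$ is at most $K(G)$. Indeed, an orbit of $g$ starting in $U$ or $N_w$ visits $N_\emptyset$ at most once and stays in the region where $h$ is conformal. On $h(A_w)$ with $|w|=i$, the iterate $f^k$ is, up to similarities, the radial stretching $x\mapsto x|x|^{t-1}$ with $t=s_{i-k}/s_i$. This stretching has maximal dilatation $\max\{t,1/t\}^{n-1}$, and inner dilatation $t^{1-n}$ if $t\le1$.

Since $\Lambda>d$, the set $X$ has zero length. As $f$ is a local homeomorphism near $X$, this set is removable \cite[Theorem 35.1]{Va}. So $f$ is quasiregular of degree $d$, and
\begin{equation}\label{dil}
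\Big(\sup_i\frac{s_i}{s_{i-k}}\Big)^{n-1}\le K_I(f^k)\le K(f^k)\le\max\Big\{K(G),\ \sup_i\Big(\frac{s_i}{s_{i-k}}\Big)^{n-1},\ \sup_i\Big(\frac{s_{i-k}}{s_i}\Big)^{n-1}\Big\}.
\end{equation}

Suppose that $f$ satisfies \eqref{degree}, as it will in both applications. Since $f(U)\subset U$, the trap misses $J(f)$, and so $\mu(U)=0$. For $|w|=k$, the iterate $f^k$ maps $h(D_w)$ homeomorphically onto $\overline{B(0,\Lambda)}$. Lemma~\ref{measure}(i) therefore gives
\begin{equation}\label{mass}
\mu(h(D_w))=d^{-|w|},
\end{equation}
and it follows that $J(f)=X$.

\subsection{The factor $K^{1/(1-n)}$}

Take $d=2$, and let $K_*(n)=K(G)$ if $n\ge3$. For $n=2$ and a given $K>1$, choose $G$ with $K(G)\le K$. Put $\alpha=K^{1/(1-n)}$. Let $s_k=1/\alpha$ if $2^i\le k<2^i+i$ for some $i\ge1$, and $s_k=1$ otherwise. By \eqref{dil}, $f$ is uniformly $K$-quasiregular.

A ball of radius $r_k$ meets a bounded number of the disjoint balls $h(D_w)$ with $|w|=k$. So $\mu(B(x,r_k))\le C2^{-k}$ by \eqref{mass}. The indices with $s_k\ne1$ have density zero, and hence $k^{-1}\log(1/r_k)\to\log\Lambda$. Thus \eqref{frost} holds for every
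\[
\beta<\frac{\log2}{\log\Lambda}.
\]

Now suppose that \eqref{up} holds with exponent $\gamma$. Take $x\in X$ and $k=2^i$ with $i$ large. Then
\[
2^{-k-i}\le\mu(B(x,3r_{k+i}))\le C\Big(\frac{r_{k+i}}{r_k}\Big)^\gamma2^{-k}=C\big(T(\Lambda/T)^{1/\alpha}\big)^{-i\gamma}2^{-k}.
\]
Letting $i\to\infty$ gives
\[
\gamma\le\frac{\log2}{\log T+\alpha^{-1}\log(\Lambda/T)} .
\]
As $\Lambda\to\infty$, with $G$ and $T$ fixed, the ratio of this bound to $(\log2)/\log\Lambda$ tends to $\alpha$. Together with Lemma~\ref{balls}, this proves (i).

\subsection{Unbounded dilatation}

Let $(s_k)$ be as in (ii). Then $1\le s_i/s_{i-k}\le s_k$, with equality on the right for $i=k$. So \eqref{dil} gives
\[
s_k^{n-1}\le K_I(f^k)\le\max\{K(G),s_k^{n-1}\}.
\]
Since $s_k\le s_1^k$ and $s_1^{n-1}<d$, condition \eqref{degree} holds.

Given $1\le j\le l$, choose a word $w$ of length $l$, and write $w|k$ for its initial segment of length $k$. Let $E=h(\tau_w(\overline{B(0,T)}))$, and let $F$ be the complement of the interior of $h(D_{w|j})$. These are the complementary components of a ring domain $R$. By \eqref{mass}, $\mu(E)=d^{-l}$ and $\mu(F)=1-d^{-j}$, so the indices in Theorem~\ref{general} are $j$ and $l$. The disjoint annuli $h(A_{w|k})$, $j\le k\le l$, each separate $E$ from $F$. By \eqref{radii},
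\[
\mod R\ge\log(\Lambda/T)\sum_{k=j}^ls_k ,
\]
which proves (ii).

\section{The Julia set and the escaping set}

Lemma~\ref{key} involves the dilatation only where the test function varies. This lets us weaken the hypothesis of the theorem of Fletcher and Nicks while keeping its conclusion.

A quasiregular mapping $f:\R^n\to\R^n$ is of polynomial type if $f(x)\to\infty$ as $x\to\infty$, in which case it extends to $S^n$. Its escaping set is $I(f)=\{x\in\R^n:f^k(x)\to\infty\}$. If the degree exceeds $K_I(f)$, then $\infty$ is an attracting fixed point, and $I(f)\cup\{\infty\}$ is a completely invariant domain on which $f^k\to\infty$ locally uniformly \cite{FN2}. This domain misses $J(f)$ by \cite[Theorem 1.3]{B1}.

\begin{theorem}\label{escape}
Let $f:S^n\to S^n$ be quasiregular and satisfy \eqref{degree}.
\begin{enumerate}
\item There is $C=C(f)$ such that every ring domain $R$ separating $J(f)$ satisfies
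\[
\mod R\le C\sup_{k\ge0}K_I(f^k|_R)^{1/(n-1)}.
\]
In particular, $J(f)$ is uniformly perfect if the iterates have uniformly bounded dilatation on its complement.
\item Suppose that $f$ is of polynomial type with $d>K_I(f)$, and that the iterates have uniformly bounded dilatation on $I(f)$. Then $\partial I(f)$ is uniformly perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $E$ and $F$ be the complementary components of $R$, labelled so that $0<\mu(E)\le1/2$. Choose $k$ with $b_{k+1}<\mu(E)\le b_k$. If $\varphi$ is admissible, then $\mu(\varphi>0)=\mu(E)$, and $\nabla\varphi=0$ almost everywhere off $R$. By Lemma~\ref{key},
\[
\frac1{2d}<d^k\mu(E)\le CK_I(f^k|_R)\int|\nabla\varphi|^n,
\]
and (i) follows.

For (ii), put $\Omega=I(f)\cup\{\infty\}$ and $Y=S^n\setminus\Omega$. Let $R$ separate $\partial I(f)=\partial\Omega$, with complementary components $E$ and $F$. The connected set $\overline\Omega$ meets both $E$ and $F$, so it meets $R$. As $R$ is connected and misses $\partial\Omega$, we have $R\subset\Omega$. By (i), it remains to show that $E$ and $F$ both meet $J(f)$.

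Let $V$ be an open neighbourhood of the non-empty set $E\cap Y$ with $\overline V\cap F=\emptyset$. Then $\partial V\subset\Omega$. Fix a Euclidean ball containing $Y$. For large $k$ this ball misses $f^k(\partial V)$, but it meets $f^k(V)$, because $f(Y)\subset Y$. Since $f^k$ is open, $f^k(V)$ contains the ball, and hence contains $J(f)$. By Lemma~\ref{measure}(i), $\mu(V)>0$. As $V\subset E\cup R$ and $\mu(R)=0$, the set $E$ meets $J(f)$. The same argument applies to $F$.
\end{proof}

\end{document}
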